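\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{A sharp criterion for the multi-dimensional stability of partially congested travelling waves in the extended Aw-Rascle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar partially congested travelling waves of the extended Aw-Rascle system with a singular offset function, in a periodic channel of any dimension $d\ge2$ and for shocks of any strength. Their stability is decided by the values of the desired velocity $w$. Let the free state be at rest and let $s$ be the mass flux through the wave. If $w$ takes its values in a compact subset of the paraboloid $|w|+w_1<2s$, then global measure-valued entropy solutions exist, and all of them converge to a translate of the wave. This includes all weak entropy solutions. The perturbation of the density may be large and have non-zero mass, and that of $w$ needs to be small only in a weighted $L^1$ norm which discounts the congested region. The paraboloid cannot be enlarged: desired velocities outside its closure sustain non-planar travelling waves arbitrarily close to the planar one.
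\end{abstract}

\section{Introduction}

\subsection{Presentation of the model}

On the channel $\Omega=\R\times\T^{d-1}$, with $d\ge2$, $\T=\R/\mathbb Z$ and $y=(y_1,y')$, we consider the system
\begin{equation}\label{AR}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho w)+\dv(\rho w\otimes u)=0,\\
&w=u+\nabla p_\epsilon(\rho),
\end{aligned}\right.
\qquad p_\epsilon(\rho)=\epsilon\Big(\frac{\rho}{1-\rho}\Big)^\gamma,\quad \epsilon>0,\quad\gamma\ge1 .
\end{equation}
It describes agents of density $\rho$, each carrying a desired velocity $w$ and moving at the actual velocity $u$. The singularity of $p_\epsilon$ keeps the density below the packing value $1$. Since $\epsilon$ is arbitrary, a change of scale reduces a channel of any width to $\Omega$.

System \eqref{AR} extends the traffic model of Aw and Rascle \cite{AR}, and was proposed in \cite{ABDM} as a model of pedestrian crowds. In one dimension it is a pressureless Navier-Stokes system with singular viscosity, of the type derived for suspensions in \cite{LM}, and its hard-congestion limit $\epsilon\to0$ was studied in \cite{CNPZ}.

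The basic coherent structure of \eqref{AR} is a front which separates a congested region from a free one. Del\'eage and Mehmood \cite{DM} constructed these travelling waves on the line. They proved stability under perturbations which have zero integral and are small in weighted Sobolev spaces. Their result is global in time if the desired velocity is not perturbed, and holds on a finite interval otherwise. Related one-dimensional results for Navier-Stokes systems are due to Dalibard and Perrin \cite{DP1,DP2} for congested fronts, and to Zhao, Li, Li, Liu and Mei \cite{ZLLLM} for a shock with a singular end state.

A crowd is not one-dimensional, and a front can only be observed if it withstands transverse perturbations. For the compressible Navier-Stokes equations there is a well-developed theory of planar shocks under small smooth perturbations, see \cite{Zum,WW,Yuan} and the references therein. We know of no result of this kind for \eqref{AR}. In several dimensions the literature, surveyed in \cite{Zat}, provides local regular solutions \cite{CPZ}, global measure-valued solutions \cite{CGZ}, and non-uniqueness of distributional solutions \cite{CFZ}.

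Two new difficulties appear when $d\ge2$. The first is that agents can overtake each other, so that a group of them may keep up with the front. The second is that $w$ is not regularised. Deep in the congested region, \eqref{AR} formally reduces to the transport of $w$ by its own divergence-free part. This is the model of \cite{AHT}. It contains the incompressible porous media equation, in which small scales are known to form \cite{KY}. We therefore look for a stability theory which uses no derivative of $w$ and applies to all entropy solutions. We obtain such a theory, together with the exact range of desired velocities for which it holds.

The paper is organised as follows. The results are stated in the next subsection. Section \ref{sec:prelim} contains a reformulation of the system and local regularity estimates. In Section \ref{sec:density} we solve the equation for the density with a given forcing. Section \ref{sec:stab} proves stability and Section \ref{sec:nonplanar} constructs the non-planar waves. Global solutions are built in Appendix \ref{app}.

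\subsection{Main results}

Let $Q(\rho)=\int_0^\rho r\,p_\epsilon'(r)\,dr$. By Galilean invariance we may take the free state to be at rest. Given $\rho_+\in(0,1)$ and $c>0$, the planar wave is
\[
(\rho,u,w)=(\bar\rho(\xi),\bar u(\xi)e_1,0),\qquad \xi=y_1-ct,
\]
where $\bar\rho$ is a fixed solution, decreasing from $1$ to $\rho_+$, of
\begin{equation}\label{profile}
Q(\bar\rho)'=-c(\bar\rho-\rho_+),\qquad\text{and}\qquad \bar u=c-\frac{s}{\bar\rho},\qquad s:=c\rho_+ .
\end{equation}
These are the waves of \cite{DM} in Eulerian variables. The number $s$ is the mass flux through the wave, and also its speed relative to the congested state.

We use a notion of solution which is stable under weak convergence. As in \cite{CGZ}, the velocities are allowed to oscillate.

\begin{definition}\label{def}
A solution of \eqref{AR} on $[0,T]$ with data $(\rho_0,w_0)$ consists of a function $\rho$ with values in $(0,1)$ and a measurable family $\nu_{t,y}$ of probability measures in the variables $(w,u)\in\R^d\times\R^d$. Averages with respect to $\nu_{t,y}$ are written $\av{\cdot}$. We require that $w$ be uniformly bounded on the supports, that $\av{|u|^2}\in L^1_{loc}([0,T]\times\Omega)$, and that:
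\begin{enumerate}
\item[(S1)] $Q(\rho)/Q(\bar\rho(\xi))$ is bounded above and below by positive constants;
\item[(S2)] $\rho\av{w-u}=\nabla Q(\rho)$;
\item[(S3)] for every convex $G:\R^d\to\R$,
\[
\partial_t\big(\rho\av{G(w)}\big)+\dv\big(\rho\av{G(w)u}\big)\le0
\]
in the sense of distributions on $[0,T)\times\Omega$, with initial value $\rho_0G(w_0)$;
\item[(S4)] $\av{u\cdot(u-w)}\le\av u\cdot\av{u-w}$ almost everywhere.
\end{enumerate}
If the $\nu_{t,y}$ are Dirac masses we speak of a weak entropy solution. A solution is global if it is a solution on $[0,T]$ for every $T$.
\end{definition}

Affine functions $G$ give the two conservation laws in \eqref{AR}. Condition (S4) is automatic for weak entropy solutions, and in general it is a local energy inequality. Condition (S1) says that there is no vacuum and that $1-\rho$ is comparable to $1-\bar\rho$. No size is prescribed for its constants, which may depend on $T$. Classical solutions satisfying (S1), with bounded $w$, are solutions in this sense.

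The stability region is the open paraboloid
\begin{equation}\label{Pi}
\Pi:=\{w\in\R^d:\ |w|+w_1<2s\}=\{w\in\R^d:\ |w'|^2<4s(s-w_1)\}.
\end{equation}

\begin{theorem}[Stability of planar waves]\label{thm:stab}
Let $\K\subset\Pi$ be compact and let $M\ge1$. There are constants $\delta,a,\theta,\kappa,C>0$, depending only on $\K,M,d,\epsilon,\gamma$ and the wave, with the following property. Assume that
\begin{gather}
\frac1M\le\rho_0<1,\qquad |Q(\rho_0)-Q(\bar\rho)|\le M\min(1,e^{-y_1/M}),\qquad|\nabla Q(\rho_0)|\le M,\label{H1}\\
w_0\in\K\ \text{a.e.},\qquad\int_\Omega|w_0|\,dy\le M,\qquad\int_\Omega e^{y_1/M}|w_0|\,dy\le\delta,\label{H2}
\end{gather}
and set $\sigma=(1-\rho_+)^{-1}\int_\Omega(\rho_0-\bar\rho)\,dy$. Then a global solution exists. Moreover, every solution, on any interval $[0,T]$, satisfies (S1) with constants independent of $T$, and for almost every $t$,
\begin{gather}
\Big\|\frac{Q(\rho(t))}{Q(\bar\rho(\xi-\sigma))}-1\Big\|_{L^\infty(\Omega)}+\|\rho(t)-\bar\rho(\xi-\sigma)\|_{L^\infty(\Omega)}\le C(1+t)^{-\kappa},\label{conv-rho}\\
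\int_\Omega e^{a\xi}\rho\av{|w|}\,dy\le Ce^{-a\theta t}.\label{conv-w}
\end{gather}
Finally, for each $R>0$ there is $C_R$ such that, for almost every $t\ge C_R$,
\begin{equation}\label{conv-u}
\int_{\{|\xi|<R\}}\av{|u-\bar u(\xi-\sigma)e_1|^2}\,dy\le C_R(1+t)^{-\kappa}.
\end{equation}
\end{theorem}

\begin{remark}
The density perturbation is neither small nor of zero mass. One may take $\rho_0=\bar\rho(y_1-h(y'))$ for any Lipschitz function $h$, or any smooth function with values in $(0,1)$ which equals $\bar\rho$ outside a compact set. The field $w_0$ is merely measurable. Near the front and ahead of it, $w_0$ may be of order one on a set of small measure. Any compactly supported field with values in $\K$ is allowed if it is placed far enough behind the front. Since $w$ is transported, it need not decay uniformly; \eqref{conv-w} says that the perturbed agents are left behind.
\end{remark}

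\begin{theorem}[Non-planar waves]\label{thm:sharp}
Let $w^*\in\R^d\setminus\overline\Pi$. There exist $M\ge1$, a vector $V\in\R^d$ with $V_1=c$, a point $y^*\in\Omega$ and an ellipsoid $E\subset\R^d$ such that, for all small $r>0$, system \eqref{AR} has a global weak entropy solution $(\rho_r,w_r,u_r)(y-Vt)$ with the following properties.
\begin{enumerate}
\item $w_r=0$ outside $O_r:=y^*+rE$, and $\sup_{O_r}|w_r-w^*|\to0$ as $r\to0$.
\item $\rho_r$ satisfies \eqref{H1}, and in fact $|Q(\rho_r)-Q(\bar\rho)|\le Mr\min(1,e^{-y_1/M})$.
\item $\rho_r$ is not a function of $y_1$ alone.
\end{enumerate}
\end{theorem}

These solutions stay at a fixed positive distance from all planar profiles, although $\int e^{y_1/M}|w_r|=O(r^d)$. An open set which is not contained in $\Pi$ contains a point outside $\overline\Pi$. Hence the two theorems give the following.

\begin{corollary}\label{cor}
Let $\mathcal O\subset\R^d$ be an open set containing $0$. The conclusion of Theorem \ref{thm:stab} holds for every compact $\K\subset\mathcal O$ and every $M$ if and only if $\mathcal O\subset\Pi$.
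\end{corollary}

\begin{remark}
The region $\Pi$ does not depend on $\epsilon$, $\gamma$ or the width of the channel, although $\delta$ and the other constants may. We do not know whether the smallness of $\delta$ can be dispensed with. Our localisation of the data ahead of the front is exponential, which is stronger than in \cite{DM}. The global solutions that we construct in Theorem \ref{thm:stab} are measure-valued, and we do not claim that they are unique.
\end{remark}

The threshold has a simple explanation. A small group of agents with desired velocity $w$ has to push the others aside. Depending on its shape, it advances through them in the direction $e_1$ at a speed of up to $(|w|+w_1)/2$. The wave advances through the medium at the speed $s/\bar\rho$, whose infimum is $s$.

The proof of Theorem \ref{thm:stab} rests on three ingredients.
\begin{itemize}
\item We subtract from $Q(\rho)$ the potential $F$ of the gradient part of $\rho w$. The difference $Z$ is more regular than either term, like the effective flux of compressible fluids \cite{Hoff,Lions}. The mass flux is then $j-\nabla Z$, where $j$ is the divergence-free part of $\rho w$ and $\nabla Z$ is uniformly close to its planar value.
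\item The orthogonality of $j$ and $\nabla F$ bounds the flux of perturbed agents, with the optimal constant. A similar use of incompressibility limits the growth of the mixing zone in porous media \cite{Otto,Sz}.
\item We replace the anti-derivative of \cite{DM,DP1} by the Newtonian potential of the density perturbation, as in Pierre's uniqueness method \cite{Pierre}. This potential obeys a maximum principle, with barriers adapted to the unbounded diffusion coefficient.
\end{itemize}

\section{Properties of the wave and preliminary estimates}\label{sec:prelim}

\subsection{The profile and the initial data}

We write $X\asymp Y$ when $X/Y$ is bounded above and below by positive constants, and we set
\[
P=Q(\rho),\qquad\bar P=Q(\bar\rho),\qquad A(P)=Q'(Q^{-1}(P)),\qquad\ell=1+\xi_-,
\]
where $\xi_\pm=\max(\pm\xi,0)$. Since $Q'(\rho)=\epsilon\gamma\rho^\gamma(1-\rho)^{-\gamma-1}$, on every half-line $P\ge P_*>0$ we have
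\begin{equation}\label{A}
1-Q^{-1}(P)\asymp P^{-1/\gamma},\qquad A(P)\asymp P^{1+1/\gamma},\qquad A'(P)\asymp P^{1/\gamma}.
\end{equation}
With $k=c/Q'(\rho_+)$, equation \eqref{profile} gives
\begin{equation}\label{Pbar}
\bar P\asymp\ell,\qquad-\bar P'\asymp e^{-k\xi_+},\qquad A(\bar P)\bar P''=-c\bar P',\qquad|\bar\rho'|\le C\ell^{-1-1/\gamma}.
\end{equation}
By \eqref{H1} and \eqref{A},
\begin{equation}\label{rho0}
|\rho_0-\bar\rho|\le C\ell^{-1-1/\gamma}e^{-(y_1)_+/M},
\end{equation}
so $\sigma$ is well defined and $|\sigma|\le C$. Translating the data and enlarging $M$, we assume in Sections \ref{sec:prelim}--\ref{sec:stab} that $\sigma=0$, that is, $\int(\rho_0-\bar\rho)=0$. Since $\Pi$ is convex and contains $0$, we also assume that $\K$ is convex, contains $0$, and lies in the ball of radius $M$. The last condition in \eqref{H2} is used only through the following consequence of H\"older's inequality, which survives these reductions: for each fixed $a\in(0,1/M]$,
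\begin{equation}\label{N0}
N_0:=\int_\Omega e^{ay_1}\rho_0|w_0|\,dy\to0\quad\text{as }\delta\to0,\ \text{uniformly in the data}.
\end{equation}

\subsection{Reformulation of the equations}

For a solution of \eqref{AR}, let $f=\rho\av w$. By (S2) and (S3),
\begin{equation}\label{D}
\partial_t\rho+\dv f=\Delta Q(\rho),\qquad\rho|_{t=0}=\rho_0 .
\end{equation}
We call a forcing $f$ \emph{admissible} if $|f|\le M$ and $\|f(t)\|_{L^1}\le M$ for almost every $t$.

We use the fundamental solution of the Laplacian on $\Omega$ which decays as $y_1\to+\infty$:
\[
\Gamma(y)=(y_1)_-+\Gamma^\sharp(y),\qquad\Gamma^\sharp(y)=-\sum_{l\in\mathbb Z^{d-1}\setminus\{0\}}\frac{e^{-2\pi|l||y_1|}}{4\pi|l|}\,e^{2\pi il\cdot y'} .
\]
Near the origin $\Gamma$ is the Newtonian kernel plus a smooth function. For $|y_1|\ge1$, the kernels $\Gamma^\sharp$, $\nabla\Gamma^\sharp$ and $\nabla^2\Gamma$ are $O(e^{-2\pi|y_1|})$. In particular $|\nabla\Gamma^\sharp(y)|\le C|y|^{1-d}e^{-\pi|y_1|}$. On the slabs $S_i=\{i<y_1<i+1\}$, the Calder\'on-Zygmund inequality gives
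\begin{equation}\label{CZ}
\|\nabla^2\Gamma*g\|_{L^q(S_i)}\le C_q\sum_{i'\in\mathbb Z}e^{-2|i-i'|}\|g\|_{L^q(S_{i'})},\qquad1<q<\infty .
\end{equation}
For admissible $f$ we define
\[
F^\sharp=\sum_i\partial_i\Gamma^\sharp*f_i,\qquad F=\sum_i\partial_i\Gamma*f_i=F^\sharp-\int_{\{z_1>y_1\}}f_1\,dz,\qquad j=f-\nabla F,\qquad Z=P-F .
\]
Then $\Delta F=\dv f$, and therefore
\begin{equation}\label{j}
\dv j=0,\qquad\int_{\T^{d-1}}j_1\,dy'=0,\qquad f-\nabla P=j-\nabla Z,\qquad\partial_t\rho=\Delta Z .
\end{equation}

\begin{lemma}\label{lem:F}
Let $f$ be admissible. If $\omega(y_1)>0$ satisfies $|\omega'|\le\omega$, then
\begin{equation}\label{weighted}
\int\omega\big(|j|^2+|\nabla F|^2+|F^\sharp|^2+|F^\sharp|\big)\le C\int\omega|f| .
\end{equation}
If $0<a\le1$ and $\int e^{a\xi}|f|\le N\le\infty$, then
\begin{equation}\label{Fpoint}
|F|+|F^\sharp|\le C\min(1,Ne^{-a\xi})^{1/(d+1)} .
\end{equation}
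The constant $C$ depends only on $M$ and $d$.
\end{lemma}

\begin{proof}
We have $\omega(y_1)\le e^{|y_1-z_1|}\omega(z_1)$ and $|f|^2\le M|f|$. Hence \eqref{weighted} follows from \eqref{CZ} and Young's convolution inequality. Next, $|y|^{1-d}$ is locally in $L^{(d+1)/d}$, so H\"older's inequality gives
\[
|F^\sharp(y)|^{d+1}\le C\int e^{-|y_1-z_1|}|f(z)|^{d+1}dz\le C\min(1,Ne^{-a\xi}).
\]
Finally $|F-F^\sharp|\le\min(M,Ne^{-a\xi})$.
\end{proof}

\subsection{Local regularity}

We recall three interior estimates for a bounded weak solution $z$ of
\[
\partial_tz-\dv(\mathsf a\nabla z)=\dv g+h
\]
in a backward parabolic cylinder, where $\mathsf a\asymp1$ is a scalar coefficient.
\begin{enumerate}
\item[(P1)] If $g$ is bounded and $h=0$, then $z$ is H\"older continuous \cite[Ch.~III]{LSU}.
\item[(P2)] If in addition $\mathsf a$ is H\"older continuous, then $\nabla z\in L^q$ for all $q<\infty$ \cite{Kry}.
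\item[(P3)] If $\mathsf a$ is H\"older continuous, $g=0$, and $h\in L^q$ with $q>d+2$, then $\nabla z$ is H\"older continuous \cite[Ch.~IV]{Lie}.
\end{enumerate}
Each conclusion holds on a smaller cylinder, with a bound depending only on the norms just named.

We say that $\rho$ is a \emph{$\Lambda$-solution} of \eqref{D} on $[0,T]$ if it is a distributional solution with $\nabla P\in L^2_{loc}([0,T]\times\Omega)$ and
\[
\Lambda^{-1}\ell\le P\le\Lambda\ell,\qquad|f|\le\Lambda,\qquad|\nabla P|_{t=0}|\le\Lambda .
\]
The density of any solution in the sense of Definition \ref{def} is a $\Lambda$-solution for some $\Lambda$. When $f$ is admissible, we measure the distance to the wave by
\[
\EE(t)=\big\|\ell^{-1}\big(|P-\bar P|+|F|+|F^\sharp|\big)(t)\big\|_{L^\infty(\Omega)} .
\]

\begin{lemma}\label{lem:reg}
Let $\rho$ be a $\Lambda$-solution on $[0,T]$, let $(t_0,y_0)\in[0,T]\times\Omega$ and let $\ell_0=\ell(t_0,y_0)$. The following hold with $\beta\in(0,1/2]$ and constants which depend on $\Lambda$ but not on $T$.
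\begin{enumerate}
\item If $|y-y_0|\le\ell_0/C$ and $|t-t_0|\le1/C$, then
\[
|P(t,y)-P(t_0,y_0)|\le C\ell_0\big(|y-y_0|/\ell_0+|t-t_0|^{1/2}\big)^\beta .
\]
\item For every $q<\infty$, the $L^q$ norm of $\nabla P$ on the unit slab $\{(t_0-1)_+<t<t_0,\ |y_1-y_{0,1}|<1\}$ is at most $C_q\ell_0^{1/(4\gamma)}$.
\item Suppose also that $f$ is admissible and that
\begin{equation}\label{Ft}
\partial_tF=-\sum_{i,i'}\partial_i\partial_{i'}\Gamma*\Sigma_{ii'},\qquad|\Sigma|\le C(1+|\nabla P|).
\end{equation}
Then
\begin{align}
|\nabla Z|&\le C\big(1+\sqrt{\ell/t}\,\big)&&\text{for }t>0,\label{Z1}\\
|\nabla Z-\bar P'e_1|&\le C\EE(t)^\beta&&\text{for }t\ge1,\ y_1\ge0 .\label{Z2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
For $t<0$ put $\rho=\rho|_{t=0}$ and $f=\nabla P|_{t=0}$, so that the equation holds across $t=0$. We regard all functions as periodic functions on $\R^d$, and rescale by
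\[
y=y_0+\ell_0x,\qquad t=t_0+\tau_0\varsigma,\qquad\tau_0=\ell_0^{1-1/\gamma}\in[1,\ell_0].
\]
Let $\mathcal C_r=\{|x|<r,\ -r^2<\varsigma\le0\}$ and $r_0=1/(2+2c)$. On $\mathcal C_{r_0}$ we have $|\xi-\xi_0|\le\ell_0/2$, hence $P\asymp\ell_0$. By \eqref{A}, the function $z=\ell_0^{1/\gamma}(\rho-1)$ is bounded there, and
\[
\partial_\varsigma z=\dv_x(\mathsf a\nabla_xz-f),\qquad\mathsf a=\ell_0^{-1-1/\gamma}A(P)\asymp1,\qquad\mathsf a\nabla_xz=\nabla_yP .
\]
Both $P/\ell_0$ and $\mathsf a$ are Lipschitz functions of $z$, uniformly in $\ell_0$. So (P1) gives the first claim and the H\"older continuity of $\mathsf a$. By (P2), $\nabla_yP$ is bounded in $L^q(\mathcal C_{r_0/2})$ for each $q$. In the original variables this cylinder has volume at most $C\ell_0^{d+1}$, and a bounded number of such cylinders cover the unit slab. The $L^q$ norm of $\nabla P$ on the slab is thus at most $C_q\ell_0^{(d+1)/q}$. This proves the second claim for large $q$, hence for all $q$.

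For the third claim, the chain rule applied to $\partial_t\rho=\Delta Z$ gives, for $t>0$,
\[
\partial_tZ=\dv(A(P)\nabla Z)-A'(P)\nabla P\cdot\nabla Z-\partial_tF .
\]
Thus $\hat Z=Z/\ell_0$, which is bounded by \eqref{Fpoint}, solves
\[
\partial_\varsigma\hat Z-\dv_x(\mathsf a\nabla_x\hat Z)=h:=-\ell_0^{-1/\gamma}\big(A'(P)\nabla_yP\cdot\nabla_yZ+\partial_tF\big).
\]
We have $A'(P)\le C\ell_0^{1/\gamma}$. The functions $\nabla_yP$ and $\nabla_yF$ are bounded in every $L^q(\mathcal C_{r_0/2}\cap\{t>0\})$, the latter by \eqref{CZ}. By \eqref{Ft}, \eqref{CZ} and the second claim, the $L^q$ norm of $\partial_tF$ on each unit slab meeting the cylinder is at most $C_q\ell_0^{1/(4\gamma)}$. Averaging over these slabs, we find that $h$ is bounded in every $L^q(\mathcal C_{r_0/2}\cap\{t>0\})$.

Now apply (P3) on $\mathcal C_r$ with $r=\min(r_0/2,\sqrt{t_0/\tau_0})$. After scaling we get $|\nabla_x\hat Z(0,0)|\le C/r$, which implies \eqref{Z1}. If $t_0\ge1$ and $y_{0,1}\ge0$, then $\tau_0\le\ell_0\le(1+c)t_0$, so $r$ is bounded below. In that case $(Z-\bar P)/\ell_0$, as a function of $x$ at time $t_0$, has a uniformly H\"older continuous gradient on a fixed ball, by (P3) and \eqref{Pbar}. Its supremum on this ball is at most $C\EE(t_0)$. Interpolation gives \eqref{Z2}, after decreasing $\beta$.
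\end{proof}

\section{Well-posedness for the density equation}\label{sec:density}

In this section $f$ is given, and $\rho_0$ satisfies \eqref{H1} with $\sigma=0$.

\subsection{The unforced equation}

\begin{lemma}\label{lem:free}
For $f=0$, equation \eqref{D} has a global $\Lambda_0$-solution $\rho^\circ$, where $\Lambda_0$ depends on $\rho_0$ only through $M$.
\end{lemma}

\begin{proof}
The equation reads $\mathcal NP:=\partial_tP-A(P)\Delta P=0$. We use barriers of Fife-McLeod type \cite{FM}. Let $P_+=Q(\rho_+)$ and $P_m=\min(Q(1/M),P_+)$, and let $C_0$ be an upper bound for $A'/A$ on $[P_m/2,\infty)$. Define
\[
P^\pm=\bar P(\zeta)\pm g\,\psi(\zeta),\qquad g=g^\pm e^{-\lambda t},\qquad\psi(\zeta)=\min(1,e^{-b(\zeta-R)}),
\]
\[
\zeta=y_1+\sigma^\pm-\int_0^tc^\pm\,dt',\qquad c^\pm=c\,e^{\pm2C_0g},
\]
with $g^+=M$, $g^-=P_+-P_m/2$, $\sigma^+=0$ and $0<b\le1/M$. Note that $P^\pm\ge P_m/2$.

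Since $-\bar P'$ is bounded below on $\{\bar P\ge P_++P_m/2\}$, we can fix $\sigma^->0$ such that
\[
\bar P(y_1+\sigma^-)\le\max(\bar P(y_1)-M,\ P_++P_m/2)\quad\text{for all }y_1 .
\]
We then fix $R\ge\sigma^-$ with $Me^{-(R-\sigma^-)/M}\le g^-$. At $t=0$ we have $P^-\le\max(\bar P(y_1)-M,P_m)$ where $\zeta\le R$, and $P^-\le\bar P(y_1)-Me^{-y_1/M}$ where $\zeta\ge R$. Hence $P^-\le Q(\rho_0)\le P^+$ at $t=0$.

By \eqref{Pbar},
\[
\pm\mathcal NP^\pm=\pm\Big(c^\pm-c\,\frac{A(P^\pm)}{A(\bar P(\zeta))}\Big)|\bar P'(\zeta)|+g\big(-\lambda\psi-c^\pm\psi'-A(P^\pm)\psi''\big).
\]
The quotient lies in $[e^{-C_0g},e^{C_0g}]$, so the first term is at least $c_1g|\bar P'(\zeta)|$ for some $c_1>0$. For $\zeta<R$ the right-hand side is therefore at least $g(c_1|\bar P'(R)|-\lambda)$. For $\zeta>R$ it is at least $g\psi(c^\pm b-Cb^2-\lambda)$. Both quantities are non-negative if we take $b$ small and then $\lambda$ small. The corner of $\psi$ at $R$ has the favourable sign.

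Thus $P^-$ is a subsolution and $P^+$ a supersolution. Since $c^\pm-c$ is integrable in time, $\zeta-\xi$ is bounded, so $P^\pm\asymp\ell$ for all $t\ge0$. We solve the Dirichlet problem on $\{|y_1|<L\}$ with lateral data between $P^-$ and $P^+$ \cite[Ch.~V]{LSU}. The solution stays between the barriers. The local estimates in the proof of Lemma \ref{lem:reg} allow us to let $L\to\infty$.
\end{proof}

We enlarge $\Lambda_0$ so that $\Lambda_0\ge M$ and the wave itself is a $\Lambda_0$-solution for its own initial value. From now on $\Lambda:=2\Lambda_0$ and $P^\circ:=Q(\rho^\circ)$.

\subsection{The integrated equation}

Let $\rho$ and $\hat\rho$ be $\Lambda$-solutions with admissible forcings $f$ and $\hat f$. Suppose that their initial values differ by $\Delta Y_0$, where $|Y_0|\le C\ell$. We set
\[
Y(t)=Y_0+\int_0^t\big(P-\hat P-F+\hat F\big)\,dt' .
\]
Then $\Delta Y=\rho-\hat\rho$ and
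\begin{equation}\label{Y}
\LL Y:=\partial_tY-\tilde A\Delta Y=\hat F-F,\qquad\tilde A:=\frac{P-\hat P}{\rho-\hat\rho}\asymp\ell^{1+1/\gamma},
\end{equation}
where $\tilde A=A(P)$ if $\rho=\hat\rho$.

Since $\partial_tY$ and $\Delta Y$ are locally bounded, $Y$ is a strong solution. The Aleksandrov-Krylov maximum principle \cite[Ch.~VII]{Lie} applies to it on bounded sets. It also applies on $\{\xi>-R\}$ and on $\Omega$. Indeed, $Y$ grows at most linearly in $\xi$, and since $\tilde A\le C\ell^2$ we have $\LL(e^{\lambda t}(1+\xi^2))\ge0$ for large $\lambda$. This argument works for any value of $\Lambda$. Taking $Y_0=0$ and $f=\hat f$, we conclude that \emph{for a given admissible $f$, equation \eqref{D} has at most one solution which is a $\Lambda'$-solution for some $\Lambda'$}.

Let $\alpha=1/(2\gamma)$. Given $a\in(0,1/M]$, fix $b\in(0,a/(d+1)]$ so small that $b\tilde A\le c/2$ on $\{\xi\ge0\}$ for every such pair of $\Lambda$-solutions. For $\vartheta\in\{0,\alpha\}$ define
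\[
B_\vartheta(\xi)=b\int_\xi^\infty(1+\zeta_-)^{-\vartheta}e^{-b\zeta_+}\,d\zeta\asymp\ell^{1-\vartheta}e^{-b\xi_+}.
\]
We have $\LL B_\vartheta=-cB_\vartheta'-\tilde AB_\vartheta''$. For $\xi>0$ this is at least $\frac{cb}2e^{-b\xi}$. For $\xi<0$ it is at least $b\vartheta\tilde A\ell^{-\vartheta-1}$. Since $1/\gamma-\alpha=\alpha$, there is $c_0>0$ such that
\begin{equation}\label{barrier}
\LL B_0\ge0,\qquad\LL B_\alpha\ge c_0\,\ell^\alpha e^{-b\xi_+}.
\end{equation}
The growth of the last lower bound as $\xi\to-\infty$ is what permits a large forcing in the congested region.

\begin{lemma}\label{lem:interp}
If $|Y(t)|\le\eta\ell$ on $\Omega$ with $\eta\le1$, then $|P-\hat P|(t)\le C\eta^{\beta/(2+\beta)}\ell$ on $\Omega$.
\end{lemma}

\begin{proof}
We mollify the identity $\rho-\hat\rho=\Delta Y$ at scale $r\ell_0$ around $y_0$, with $r\le1/C$. By Lemma \ref{lem:reg} and \eqref{A},
\[
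|\rho-\hat\rho|(t,y_0)\le Cr^\beta\ell_0^{-1/\gamma}+C\eta r^{-2}\ell_0^{-1}.
\]
Multiplying by $\tilde A/\ell_0\le C\ell_0^{1/\gamma}$ and using $\gamma\ge1$, we get $|P-\hat P|/\ell_0\le C(r^\beta+\eta r^{-2})$. It remains to optimise in $r$.
\end{proof}

\subsection{The forced equation}

\begin{proposition}\label{prop:forced}
Let $a\in(0,1/M]$ and $0<\eta\le1/(4\Lambda_0)$. For all sufficiently small $\mu\in(0,1)$ and all $T>0$, the following holds. If $f$ is admissible on $(0,T)$ and
\begin{equation}\label{mu}
\int_\Omega e^{a\xi}|f(t)|\,dy\le\mu\quad\text{for almost every }t\in(0,T-\mu),
\end{equation}
then \eqref{D} has a $\Lambda$-solution on $[0,T]$, and it satisfies $|P-P^\circ|\le\eta\ell$.
\end{proposition}

No smallness is required on the final interval of length $\mu$. This will allow us to argue by induction on time.

\begin{proof}
\emph{Step 1: a priori estimate.} Suppose that \eqref{mu} holds with $2\mu$ in place of $\mu$, and that $\rho$ is a $\Lambda$-solution on $[0,T']$ for some $T'\le T$. We apply \eqref{Fpoint} separately on $\{\xi\ge-|\log\mu|/(2a)\}$ and on its complement. For $t<T-2\mu$ this gives
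\[
|F|\le\varepsilon(\mu)\,\ell^\alpha e^{-b\xi_+},\qquad\varepsilon(\mu):=C\mu^{1/(2d+2)}+C|\log\mu|^{-\alpha}.
\]
At later times $|F|\le C$. Let $Y$ be the potential associated with $\hat\rho=\rho^\circ$ and $Y_0=0$. By \eqref{Y}, \eqref{barrier} and the maximum principle,
\[
|Y|\le c_0^{-1}\varepsilon(\mu)B_\alpha+C\big(t-(T-2\mu)_+\big)_+\le C(\varepsilon(\mu)+\mu)\,\ell .
\]
For small $\mu$, Lemma \ref{lem:interp} yields $|P-P^\circ|\le\eta\ell$ on $[0,T']$.

\emph{Step 2: smooth forcing.} Let $f$ be as in Step 1, and also smooth with compact support. We consider the truncated equation
\[
\partial_tP=A\big(\min(\max(P,\ell/\Lambda),\Lambda\ell)\big)\,(\Delta P-\dv f),\qquad P|_{t=0}=Q(\rho_0).
\]
Its coefficient is comparable to $A(\bar P)$, whatever the value of $P$. By \eqref{Pbar}, the functions $\bar P\pm(M+C_ft)$ are barriers when $C_f$ is large. Exhausting $\Omega$ by bounded sets, we obtain a solution between these barriers which is classical for $t>0$. By the Krylov-Safonov estimate \cite[Ch.~VII]{Lie}, it is uniformly continuous on each set $\{0\le t\le T,\ \xi\ge-R\}$. Also $(P-\bar P)/\ell\to0$ uniformly as $\xi\to-\infty$.

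Therefore $t\mapsto\|(P-P^\circ)(t)/\ell\|_\infty$ is continuous, and it vanishes at $t=0$. As long as it is at most $1/(2\Lambda_0)$, the truncation is inactive and $Q^{-1}(P)$ is a $\Lambda$-solution. Step 1 then improves the bound to $\eta\le1/(4\Lambda_0)$. So this bound holds on all of $[0,T]$.

\emph{Step 3: general forcing.} Truncation and mollification give smooth, compactly supported, admissible forcings which converge to $f$ in $L^1_{loc}$ and satisfy \eqref{mu} with $2\mu$. The first two claims of Lemma \ref{lem:reg} allow us to pass to the limit in the corresponding solutions.
\end{proof}

\subsection{Convergence to the wave}

\begin{proposition}\label{prop:decay}
Let $\rho$ be a $\Lambda$-solution on $[0,T]$ with admissible forcing. Suppose that
\[
|F|\le C_1\min(1,e^{-b(\xi+\theta t)})
\]
for some $C_1,\theta>0$. Then $|P-\bar P|\le C(1+t)^{-\kappa}\ell$, with $C$ and $\kappa>0$ independent of $T$. In particular this holds for $P^\circ$.
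\end{proposition}

\begin{proof}
We take $\hat\rho=\bar\rho(\xi)$, $\hat f=0$ and $Y_0=\Gamma*(\rho_0-\bar\rho)$. The function $(y_1)_-*(\rho_0-\bar\rho)$ vanishes at $+\infty$. Because the excess mass is zero, its derivative equals
\[
-\int_{\{z_1>y_1\}}(\rho_0-\bar\rho)\,dz=\int_{\{z_1<y_1\}}(\rho_0-\bar\rho)\,dz .
\]
By \eqref{rho0}, this is $O(\ell^{-1/\gamma}e^{-(y_1)_+/M})$. Moreover $|\Gamma^\sharp*(\rho_0-\bar\rho)|\le Ce^{-(y_1)_+/M}$. Hence $|Y_0|\le CB_\alpha$. Since $|F|\le C\LL B_\alpha$, the maximum principle gives
\begin{equation}\label{YB}
|Y|\le CB_\alpha\le C\ell^{-\alpha}B_0\qquad\text{on }[0,T]\times\Omega .
\end{equation}

Fix $t_1\in[1,T]$ and consider the region $\{t_1/2<t<t_1,\ \xi>-\theta t_1/4\}$. There $|F|\le Ce^{-b\theta t_1/4}\LL B_\alpha$. There also $\ell\le Ct_1$, so that $\LL B_\alpha\ge\lambda B_\alpha$ with $\lambda=c_2t_1^{2\alpha-1}$ and $c_2>0$ small. For large $C$, the function
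\[
W=C\big(t_1^{-\alpha}B_0+e^{-\lambda(t-t_1/2)}B_\alpha+e^{-b\theta t_1/4}B_\alpha\big)
\]
thus satisfies $\LL W\ge|F|$. By \eqref{YB}, it dominates $|Y|$ on the parabolic boundary of the region, hence everywhere in it. Since $\lambda t_1=c_2t_1^{2\alpha}$, we get $|Y(t_1)|\le Ct_1^{-\alpha}\ell$ for $\xi>-\theta t_1/4$. For the other values of $\xi$, the same bound follows from \eqref{YB}. We conclude with Lemma \ref{lem:interp}.
\end{proof}

\section{Asymptotic stability of the planar wave}\label{sec:stab}

Let $(\rho,\nu)$ be a solution on $[0,T]$ with data as in Theorem \ref{thm:stab}. We set
\[
f=\rho\av w,\qquad n=\rho\av{|w|},\qquad\Sigma=\rho\av{w\otimes u},\qquad s_\K=\max_{w\in\K}\frac{|w|+w_1}2\in[0,s).
\]
Condition (S4) says that the variance of $u$ is at most the covariance of $u$ and $w$. By the Cauchy-Schwarz inequality, it follows that
\begin{equation}\label{var}
\av{|u-\av u|^2}\le\av{|w|^2}.
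\end{equation}

\subsection{Conserved bounds}

\begin{lemma}\label{lem:basic}
We have $w\in\K$ on the support of almost every $\nu_{t,y}$, and $\int n(t)\le M$ for almost every $t$. In particular $f$ is admissible. Moreover \eqref{Ft} holds, with a constant depending only on $M$ and $d$.
\end{lemma}

\begin{proof}
By \eqref{var} and (S2), $\rho\av{|u|^2}^{1/2}\le C(1+|\nabla P|)$, where $C$ depends only on the bound for $|w|$. In the rest of this proof, constants denoted by $C_T$ may depend on the solution.

Let $G\ge0$ be convex with $\rho_0G(w_0)\in L^1$. Then
\[
|\rho\av{G(w)u}|\le C_T(\rho\av{G(w)})^{1/2}(1+|\nabla P|).
\]
Let $\chi_R=e^{-|y_1|/R}$ with $R\ge1$. By the second claim of Lemma \ref{lem:reg},
\[
\int_0^T\!\!\int\chi_R(1+|\nabla P|)^2\le C_TR^{3/2}.
\]
The quantity $X_R=\operatorname{ess\,sup}_t\int\chi_R\rho\av{G(w)}$ is finite, and testing (S3) with $\chi_R$ gives
\[
X_R\le\int\rho_0G(w_0)+C_TR^{-1/4}X_R^{1/2}.
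\]
Letting $R\to\infty$, we obtain $\int\rho\av{G(w)}(t)\le\int\rho_0G(w_0)$. The choices $G=\operatorname{dist}(\cdot,\K)$ and $G=|\cdot|$ give the first two assertions, and then $|\Sigma|\le C(1+|\nabla P|)$.

The same computation shows that $\int_0^T\!\int|\nabla\chi_R||\Sigma|\le C_TR^{-1/4}$. We may therefore test $\partial_tf+\dv\Sigma=0$ with smooth bounded fields whose gradient decays exponentially. The convolution of a test function with $\nabla\Gamma(-\,\cdot)$ is such a field, and this gives \eqref{Ft}.
\end{proof}

\subsection{The flux of perturbed agents}

We remove the regular part of the velocity by setting $\tilde u=u+\nabla Z/\rho$. By \eqref{j}, $\rho\av{\tilde u}=j$ and $\rho\av{\tilde u-w}=-\nabla F$. The next lemma is where the paraboloid enters.

\begin{lemma}\label{lem:key}
Almost everywhere,
\begin{equation}\label{key}
\rho\av{|w|\tilde u_1}\le s_\K\,n-\frac{j\cdot\nabla F}{\rho},\qquad\av{|\tilde u|^2}\le\frac{|j|^2}{\rho^2}+\av{|w|^2}.
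\end{equation}
\end{lemma}

\begin{proof}
For all vectors $\tilde u$ and $w$,
\[
|w|\tilde u_1-\tilde u\cdot(\tilde u-w)=\tilde u\cdot(w+|w|e_1)-|\tilde u|^2\le\frac14\big|w+|w|e_1\big|^2=|w|\,\frac{|w|+w_1}2 .
\]
Condition (S4) is unchanged when a deterministic vector is added to $u$. Hence
\[
\av{\tilde u\cdot(\tilde u-w)}\le\av{\tilde u}\cdot\av{\tilde u-w}=-\rho^{-2}\,j\cdot\nabla F,
\]
and the first inequality follows. The second one follows from \eqref{var}.
\end{proof}

For $a\in(0,1/M]$ let
\[
N(t)=\int_\Omega e^{a\xi}n(t)\,dy .
\]
Differential inequalities for $N$ are understood in integrated form, with initial value $N_0$ as in \eqref{N0}.

\begin{proposition}\label{prop:N}
Suppose that $\rho$ is a $\Lambda$-solution on $[0,T]$. Then $N$ is bounded on $(0,T)$, and for every $D\ge1$,
\begin{equation}\label{crude}
N'\le C_a(1+t^{-1/2})\big(\sqrt D\,N+e^{-aD/2}e^{-act}\big).
\end{equation}
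For $t\ge1$ we also have
\begin{equation}\label{sharp}
N'\le a\big(s_\K-s+C_*a+C_*\EE(t)^\beta\big)N+C_ae^{-act}.
\end{equation}
The constants do not depend on $T$ or $D$, and $C_*$ does not depend on $a$.
\end{proposition}

\begin{proof}
Let $\Phi=\min(e^{a\xi},R)$. We use (S3) with $G=|\cdot|$, and remove the cut-off at infinity as in Lemma \ref{lem:basic}. This gives
\begin{equation}\label{flux}
\frac d{dt}\int\Phi n\le\int\Phi'\Big(\rho\av{|w|\tilde u_1}-\Big(c+\frac{\partial_1Z}\rho\Big)n\Big).
\end{equation}
Here $0\le\Phi'\le a\Phi$, and $\rho$ is bounded below in terms of $\Lambda$. By \eqref{key} and \eqref{weighted},
\[
\int\Phi\rho\av{|w||\tilde u|}\le C\int\Phi(n+|j|^2)\le C\int\Phi n .
\]
On $\{y_1\ge-D\}$ we have $\ell\le1+D+ct$, so \eqref{Z1} gives $|\nabla Z|\le C\sqrt D(1+t^{-1/2})$. On the rest of $\Omega$, \eqref{Z1} and $\int n\le M$ give, for any $D\ge0$,
\begin{equation}\label{far}
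\int_{\{y_1<-D\}}e^{a\xi}(1+|\nabla Z|)\,n\le C_a(1+t^{-1/2})\,e^{-aD/2}e^{-act}.
\end{equation}
This proves \eqref{crude} for $\int\Phi n$, uniformly in $R$. By Gronwall's lemma $N$ is bounded. We can thus let $R\to\infty$, and obtain both \eqref{crude} and \eqref{flux} with $\Phi=e^{a\xi}$.

Now let $t\ge1$. By \eqref{A} we have $|1/\rho-1/\bar\rho|\le C\EE$, and $\EE$ is bounded. By \eqref{profile} we have $c+\bar P'/\bar\rho=s/\bar\rho\ge s$. So \eqref{Z2} yields
\[
c+\frac{\partial_1Z}\rho\ge s-C\EE^\beta\qquad\text{on }\{y_1\ge0\}.
\]
We insert this bound, \eqref{key}, and \eqref{far} with $D=0$ into \eqref{flux}. By \eqref{weighted}, replacing $1/\rho$ by $1/\bar\rho$ in the term $j\cdot\nabla F/\rho$ costs at most $Ca\EE N$. With $\omega=e^{a\xi}/\bar\rho$, we get
\[
N'\le a\big(s_\K-s+C\EE^\beta\big)N-a\int\omega\,j\cdot\nabla F+C_ae^{-act}.
\]

It remains to estimate the integral. The function $F-F^\sharp$ does not depend on $y'$. Hence \eqref{j} gives
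\[
-\int\omega\,j\cdot\nabla F=-\int\omega\,j\cdot\nabla F^\sharp=\int\omega'j_1F^\sharp ,
\]
where the integration by parts is justified by \eqref{weighted}. By \eqref{Pbar}, $|\omega'|\le C(a+\ell^{-1/2})e^{a\xi}$. Using \eqref{weighted} again, together with $|F^\sharp|\le\EE\ell$, we find
\[
\Big|\int\omega'j_1F^\sharp\Big|\le CaN+CN^{1/2}\Big(\int e^{a\xi}\frac{|F^\sharp|^2}\ell\Big)^{1/2}\le C\big(a+\EE^{1/2}\big)N .
\]
Since $\beta\le1/2$, this proves \eqref{sharp}.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:stab}}\label{sec:concl}

\emph{Step 1: choice of the constants.} Let $\theta=(s-s_\K)/3$. Fix $a\in(0,1/M]$ and $\EE_0>0$ such that $C_*a\le\theta$ and $C_*\EE_0^\beta\le\theta$. For a $\Lambda$-solution, \eqref{sharp} then gives
\begin{equation}\label{good}
N'\le-a\theta N+Ce^{-act}\qquad\text{whenever }t\ge1\text{ and }\EE(t)\le\EE_0 .
\end{equation}
Let $\mu$ be given by Proposition \ref{prop:forced} for $\eta=\min(\EE_0/3,1/(4\Lambda_0))$. By \eqref{Fpoint}, we may take $\mu$ so small that $N(t)\le\mu$ implies $|F|+|F^\sharp|\le\EE_0\ell/3$ at time $t$. By Proposition \ref{prop:decay}, for every sufficiently large $T_0\ge1$ we have $|P^\circ-\bar P|\le\EE_0\ell/3$ for $t\ge T_0$. The numbers $T_0$, $D$ and $\delta$ will be fixed in this order.

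\emph{Step 2: induction on time.} Let $T'\le T$. We claim that if $N\le\mu$ on $(0,T'-\mu)$, then $N\le\mu$ on $(0,T')$.

Since $|f|\le n$, Proposition \ref{prop:forced} applies on $[0,T']$. By uniqueness for \eqref{D}, the solution it provides is $\rho$. Thus $\rho$ is a $\Lambda$-solution on $[0,T']$ and $|P-P^\circ|\le\eta\ell$ there. In particular $\EE\le\EE_0$ on $(T_0,T'-\mu)$.

For $t\le\min(T_0,T')$, inequality \eqref{crude} gives
\[
N(t)\le\mu':=e^{CT_0\sqrt D}\big(N_0+CT_0e^{-aD/2}\big).
\]
On $(T_0,T'-\mu)$, inequality \eqref{good} gives $N\le\mu'+Ce^{-acT_0}$. What remains of $(0,T')$ is an interval of length at most $1$ contained in $(T_0,\infty)$, and there we use \eqref{crude} with $D=1$. Altogether,
\[
N\le C_2\big(\mu'+e^{-acT_0}\big)\quad\text{on }(0,T'),
\]
with $C_2$ independent of $T'$, $T_0$, $D$ and $\delta$. We fix $T_0$ such that $C_2e^{-acT_0}\le\mu/2$. Since $e^{CT_0\sqrt D-aD/2}\to0$ as $D\to\infty$, we can then fix $D$, and finally $\delta$ by \eqref{N0}, such that $C_2\mu'\le\mu/2$. This proves the claim.

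The hypothesis of the claim is empty for $T'\le\mu$. After finitely many steps we obtain
\begin{equation}\label{Nmu}
N\le\mu\ \text{ on }(0,T),\qquad\text{and $\rho$ is a $\Lambda$-solution on }[0,T].
\end{equation}
In particular the constants in (S1) do not depend on $T$.

\emph{Step 3: decay.} Inequality \eqref{good} now holds on $(T_0,T)$. Since $\theta<c$, it gives $N(t)\le Ce^{-a\theta t}$, which is \eqref{conv-w}. By \eqref{Fpoint},
\[
|F|+|F^\sharp|\le C\min(1,e^{-b(\xi+\theta t)}).
\]
Proposition \ref{prop:decay} and \eqref{A} give \eqref{conv-rho}. They also give $\EE(t)\le C(1+t)^{-\kappa}$, after decreasing $\kappa$. Finally,
\[
u-\bar ue_1=\tilde u-\Big(\frac{\nabla Z}\rho-\frac{\bar P'}{\bar\rho}e_1\Big).
\]
By \eqref{key} and \eqref{weighted}, $\int e^{a\xi}\av{|\tilde u|^2}\le CN$. By \eqref{Z2}, the bracket is $O(\EE^\beta)$ on $\{|\xi|<R\}$ when $t\ge1+R/c$. This gives \eqref{conv-u}, with a smaller $\kappa$. The existence of a global solution is proved in Appendix \ref{app}. \qed

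\section{Non-planar travelling waves}\label{sec:nonplanar}

We now prove Theorem \ref{thm:sharp}. The idea is to solve the steady density equation outside a small moving obstacle. We then fill the obstacle with agents whose desired velocity makes them move rigidly with it.

\subsection{Choice of the obstacle}

Let $E\subset\R^d$ be an ellipsoid centred at $0$, with semi-axes $a_1,\dots,a_d$. Let $\mathcal U$ be its Newtonian potential, so that $\Delta\mathcal U=\mathbf 1_E$ and $\nabla\mathcal U\to0$ at infinity. It is classical (see for instance \cite{DF}) that $\nabla\mathcal U(x)=D_Ex$ in $E$. The matrix $D_E$ is symmetric, has trace $1$, and has the same axes as $E$, with eigenvalues
\[
\frac{a_1\cdots a_d}2\int_0^\infty\frac{d\tau}{(a_i^2+\tau)\prod_{l=1}^d(a_l^2+\tau)^{1/2}},\qquad i=1,\dots,d.
\]
So $D_E$ depends continuously on $E$. It tends to $\mathbf e\otimes\mathbf e$ when the semi-axis in the direction of a unit vector $\mathbf e$ shrinks to $0$ and the others are fixed. We set
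\[
U=(I-D_E)w^*,\qquad\phi=w^*\cdot\nabla\mathcal U .
\]
The field $w^*\mathbf 1_E-\nabla\phi$ is divergence-free, and equals $U$ in $E$. Hence $\phi$ is bounded and harmonic outside $E$, and its exterior traces satisfy
\begin{equation}\label{phi}
(\nabla\phi+U)\cdot\mathbf n=0,\qquad\phi+U\cdot x=w^*\cdot x\qquad\text{on }\partial E .
\end{equation}
This is the flow past a rigidly translating bubble in a porous medium \cite{TS}.

In the flat limit, $U_1$ tends to $w_1^*-(w^*\cdot\mathbf e)(e_1\cdot\mathbf e)$. This vanishes for $\mathbf e=w^*/|w^*|$. Its maximum over $\mathbf e$ is $(|w^*|+w_1^*)/2>s$, because the least eigenvalue of the symmetric part of $w^*\otimes e_1$ is $(w_1^*-|w^*|)/2$ when $d\ge2$. The set of ellipsoids is connected, so we can choose $E$ with $s<U_1<c$. We then choose $y^*$ such that $\rho^*:=\bar\rho(y_1^*)=s/U_1$, which lies in $(\rho_+,1)$. With $U^\perp=U-U_1e_1$, we put
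\[
V=ce_1+U^\perp,\qquad O_r=y^*+rE .
\]
Note that $se_1+\rho^*U^\perp=\rho^*U$.

\subsection{The exterior problem}

Let $m=-\bar P'=c\bar\rho-s>0$. By \eqref{Pbar}, $m'/m$ is bounded. Outside $O_r$ we look for a density of the form $\rho_r=\bar\rho(y_1-h(y))$. Then
\[
\mathcal J:=\nabla Q(\rho_r)+\rho_rV=m(y_1-h)\nabla h+se_1+\bar\rho(y_1-h)U^\perp .
\]

\begin{lemma}\label{lem:ext}
For small $r$ there is a smooth function $h$ on $\Omega\setminus O_r$ such that
\begin{equation}\label{ext}
\dv\mathcal J=0\ \text{ in }\Omega\setminus\overline{O_r},\qquad\mathcal J\cdot\mathbf n=0\ \text{ on }\partial O_r ,
\end{equation}
and the flux of $\mathcal J$ through each cross-section equals $s$. Moreover $|h|\le Cr$ and $|\nabla h|\le C$, with $C$ independent of $r$.
\end{lemma}

\begin{proof}
We first work in $\Omega_R=\{|y_1|<R\}\setminus\overline{O_r}$, with $R$ large. Fix a point $y^\sharp\in\partial O_r$. For $\tilde h\in C(\overline{\Omega_R})$, let $h=\mathcal T\tilde h$ be the solution, with $h(y^\sharp)=0$, of the linear Neumann problem
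\[
\int_{\Omega_R}\big(m(y_1-\tilde h)\nabla h+se_1+\bar\rho(y_1-\tilde h)U^\perp\big)\cdot\nabla\varphi=s\int_{\{y_1=R\}}\varphi-s\int_{\{y_1=-R\}}\varphi\qquad\text{for all }\varphi\in H^1(\Omega_R).
\]
The right-hand side vanishes on constants, so the problem is solvable. By De Giorgi's estimate, $\mathcal T$ is continuous and compact on $C(\overline{\Omega_R})$.

Suppose that $h=\lambda\mathcal Th$ with $\lambda\in[0,1]$ and $\|h\|_\infty\le1$. By elliptic regularity $h$ is smooth. Since $U^\perp\cdot e_1=0$, it satisfies
\[
m\Delta h+\big(m'(e_1-\nabla h)-\lambda\bar\rho'U^\perp\big)\cdot\nabla h=0,\qquad\partial_1h=0\ \text{ on }\{|y_1|=R\},
\]
where $m$, $m'$ and $\bar\rho'$ are evaluated at $y_1-h$. By the strong maximum principle and Hopf's lemma, $h$ attains both its maximum and its minimum on $\partial O_r$.

The function $H(x)=(h(y^*+rx)-\min h)/r$ is non-negative. In $3E\setminus E$ it solves an equation $\dv(\mathsf a\nabla H+g)=0$, with zero total normal flux on $\partial E$, where $\mathsf a\asymp1$ and $|g|\le C$. The Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} extends up to $\partial E$ by flattening and reflection. Since $2E\setminus E$ is connected, it gives
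\[
\sup_{2E\setminus E}H\le C\Big(\inf_{2E\setminus E}H+1\Big)=C .
\]
As $h(y^\sharp)=0$, we deduce that $\|h\|_\infty\le Cr$, with $C$ independent of $r$, $R$ and $\lambda$. For small $r$ this is less than $1$. The Leray-Schauder theorem on the unit ball then provides a fixed point of $\mathcal T$.

We let $R\to\infty$ using local elliptic estimates. The flux through the cross-sections is $s$ for every $R$, hence also in the limit. Since $\bar\rho=\rho_++m/c$, the equation can be written as
\[
\dv\big(m(y_1-h)(\nabla h+U^\perp/c)\big)=0 .
\]
We divide it by the value of $m$ at the centre of a ball of radius comparable to $r$, and rescale this ball to unit size. Because $|h|\le Cr$ and $m'/m$ is bounded, the De Giorgi and Schauder estimates give $|\nabla h|\le C$. Near $\partial O_r$ we use their versions for the conormal problem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

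The functions $H_r(x)=h(y^*+rx)/r$ are uniformly bounded. By the estimates just used, they are precompact in $C^1_{loc}(\R^d\setminus E)$, up to the boundary. Any limit $H$ as $r\to0$ is bounded and harmonic, and satisfies
\[
\big(m(y_1^*)\nabla H+\rho^*U\big)\cdot\mathbf n=0\quad\text{on }\partial E .
\]
A bounded harmonic function outside $E$ with zero normal derivative is constant. So \eqref{phi} gives $m(y_1^*)\nabla H=\rho^*\nabla\phi$. It follows that
\[
\big(\nabla p_\epsilon(\rho_r)+V\big)(y^*+rx)=\frac{\mathcal J}{\rho_r}(y^*+rx)\longrightarrow\nabla\phi(x)+U\qquad\text{uniformly on }\partial E .
\]
By the second identity in \eqref{phi}, there are constants $C_r$ such that the functions
\[
\Theta_r(x):=\frac1r\,p_\epsilon\big(\rho_r(y^*+rx)\big)+(V-w^*)\cdot x-C_r
\]
tend to $0$ in $C^1(\partial E)$. We extend $\Theta_r$ to $\overline E$ so that it tends to $0$ in $C^1(\overline E)$, and we define $\rho_r$ in $O_r$ by the same formula. Then $\rho_r$ is Lipschitz on $\Omega$. We set
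\[
w_r=\big(\nabla p_\epsilon(\rho_r)+V\big)\mathbf 1_{O_r},\qquad u_r=w_r-\nabla p_\epsilon(\rho_r).
\]
In $O_r$ we have $w_r=w^*+\nabla_x\Theta_r$, which proves the first assertion. The second follows from Lemma \ref{lem:ext} and \eqref{Pbar} outside $O_r$. Inside $O_r$ it follows from the uniform Lipschitz bound on $\rho_r$.

We have $u_r=V$ in $O_r$, while $w_r=0$ and $\rho_r(u_r-V)=-\mathcal J$ outside. For every function $G$, therefore,
\[
\rho_rG(w_r)(u_r-V)=-G(0)\,\mathcal J\,\mathbf 1_{\Omega\setminus O_r}.
\]
This field is divergence-free in $\Omega$ by \eqref{ext}. Hence $(\rho_r,w_r,u_r)(y-Vt)$ is a weak entropy solution, with equality in (S3).

Finally, suppose that $\rho_r$ depended on $y_1$ alone. Then so would $\mathcal J_1$, and the flux condition would give $\mathcal J_1=s$ to the right of $O_r$. At the rightmost point of $\partial O_r$ the normal is $e_1$, so this contradicts \eqref{ext}. \qed

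\appendix

\section{Construction of global solutions}\label{app}

We keep the constants of Section \ref{sec:concl}. It suffices to show that a solution on $[0,T]$ can be extended to $[0,T+\mu]$, the case $T=0$ included. The given solution satisfies \eqref{Nmu}, and its forcing $f$ is weakly continuous in time. The function $w_T=f(T)/\rho(T)$ takes its values in the convex set $\K$, and $\int\rho(T)|w_T|\le M$.

\emph{Step 1: approximate problem.} Let $\tau=\mu/l$, with $l$ a large integer. On $[T,T+\mu]$ we solve
\begin{equation}\label{approx}
\left\{\begin{aligned}
&\partial_t\rho+\dv J=0,\qquad J=f-\nabla Q(\rho),\qquad f(t)=(\rho w)(\max(t-\tau,T)),\\
&\partial_t(\rho w)+\dv(w\otimes J)=\tau\Delta w,\qquad w(T)=w_T ,
\end{aligned}\right.
\end{equation}
on successive intervals of length $\tau$. A diffusion in $w$ is also used in \cite{CGZ}; the delay serves to decouple the two equations.

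On each interval, $f$ is already known and is admissible. On $(0,T)$ we keep the forcing of the given solution, so \eqref{mu} holds. Proposition \ref{prop:forced} and uniqueness thus extend $\rho$ over the new interval as a $\Lambda$-solution.

The equation for $w$ is then linear. We mollify $(\rho,J)$ in $y$, which preserves the continuity equation. With these coefficients we solve $\rho\,\partial_tw+J\cdot\nabla w=\tau\Delta w$ on $\{|y_1|<R\}$, with $w=0$ on the lateral boundary. The maximum principle gives $w\in\K$. The chain rule gives, for convex $G$,
\begin{equation}\label{entropy}
\partial_t(\rho G(w))+\dv(G(w)J)\le\tau\Delta G(w).
\end{equation}
The corresponding identity for $G=|w|^2$ bounds $\sqrt\tau\,\nabla w$ in $L^2_{loc}$. By the Aubin-Lions lemma we can remove the mollification and let $R\to\infty$, keeping these properties. Testing \eqref{entropy} with $\chi_R$ as in Lemma \ref{lem:basic}, and using $\Delta\chi_R\le R^{-2}\chi_R$, we get $\int\rho|w|\le M$. So the forcing on the next interval is admissible, and the construction continues.

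\emph{Step 2: passage to the limit.} Let $\tau\to0$. By Lemma \ref{lem:reg}, a subsequence of the densities converges locally uniformly, and $u:=J/\rho$ is bounded in every $L^q_{loc}$. Moreover $\partial_t(\rho w)$ is bounded in $L^2_tH^{-1}_{loc}$, and $\nabla(\rho w)=O(\tau^{-1/2})$ in $L^2_{loc}$. Interpolating between $H^{-1}$ and $H^1$, we find
\[
\|f-\rho w\|^2_{L^2_{loc}}\le C\tau^{1/2}\to0 .
\]
Let $\nu$ be the Young measure generated by a subsequence of $(w,u)$. The $L^q$ bounds exclude concentrations, so (S1)--(S3) hold for the limit on $[T,T+\mu]$.

To obtain (S4), let $\mathcal H'=p_\epsilon$. The approximations satisfy
\[
\partial_t\mathcal H(\rho)+\dv(p_\epsilon(\rho)J)=J\cdot\nabla p_\epsilon(\rho)=u\cdot(f-\rho u).
\]
In the limit this becomes
\[
\partial_t\mathcal H(\rho)+\dv(p_\epsilon(\rho)\rho\av u)=\rho\av{u\cdot(w-u)}.
\]
The chain rule applied directly to the limit continuity equation gives the same identity, with right-hand side $\rho\av u\cdot\av{w-u}$. Hence (S4) holds with equality.

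\emph{Step 3: gluing.} By Jensen's inequality, $\rho\av{G(w)}\ge\rho G(f/\rho)$ for $t<T$. By weak lower semicontinuity, the inequality (S3) on $[0,T]$ therefore holds with the terminal value $\rho(T)G(w_T)$. This is the initial value on $[T,T+\mu]$, so the two inequalities add up to (S3) on $[0,T+\mu]$. Since $\mu$ does not depend on $T$, iteration gives a global solution. \qed

\end{document}
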